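\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=15cm,textheight=24cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\BMOA}{\mathit{BMOA}}
\newcommand{\VMOA}{\mathit{VMOA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rigidity of Volterra-type operators via Green's formula]{Rigidity of Volterra-type operators on Hardy spaces of the unit ball via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rigidity theorems of Miihkinen, Pau, Per\"al\"a and Wang for the Volterra-type operator $J_b$ on the Hardy space $H^p$ of the unit ball, $1\le p<\infty$: a non-compact $J_b$ fixes a copy of $\ell^p$, and every closed infinite-dimensional subspace on which $J_b$ is bounded below contains a copy of $\ell^p$. Green's formula shows that $J_b$ takes bounded, pointwise null sequences to sequences tending to zero in measure on the sphere. Both theorems follow, by the same argument for all $p$.
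\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a Banach space $X$. One says that $T$ \emph{fixes a copy} of a Banach space $E$ if $T$ is bounded below on some closed subspace of $X$ isomorphic to $E$. An operator fixing no copy of $\ell^p$ is \emph{$\ell^p$-singular}, and one fixing no infinite-dimensional space is \emph{strictly singular}. Thus compactness implies strict singularity, which implies $\ell^p$-singularity.

This note concerns these properties for the operator
\[
J_bf(z)=\int_0^1 f(tz)\,Rb(tz)\,\frac{dt}{t},\qquad z\in\Bn,
\]
where $b$ and $f$ are holomorphic on the unit ball $\Bn$ of $\C^n$, and $R=\sum_j z_j\,\partial/\partial z_j$ is the radial derivative. Equivalently,
\begin{equation}\label{basic}
R(J_bf)=f\,Rb,\qquad J_bf(0)=0.
\end{equation}
Let $\sigma$ be normalized surface measure on $\Sn=\partial\Bn$. A holomorphic function $f$ lies in the Hardy space $H^p$ if $\|f\|_p^p=\sup_{r<1}\int_{\Sn}|f(r\zeta)|^p\,d\sigma(\zeta)$ is finite, and radial limits identify $H^p$ isometrically with a closed subspace of $L^p(\sigma)$. For $1\le p<\infty$, the symbols giving a bounded $J_b$ on $H^p$ are those in $\BMOA$, and the symbols giving a compact one are those in $\VMOA$. This is due to Aleman and Siskakis \cite{AS} for $n=1$ and to Pau \cite{Pau} in general.

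We reprove the two main theorems of Miihkinen, Pau, Per\"al\"a and Wang \cite{MPPW}. The case $n=1$ of the first is due to Miihkinen \cite{M}.

\begin{theorem}[\cite{MPPW}]\label{T1}
If $1\le p<\infty$ and $b\in\BMOA\setminus\VMOA$, then $J_b\colon H^p\to H^p$ fixes a copy of $\ell^p$.
\end{theorem}

It follows that compactness, strict singularity and $\ell^p$-singularity are the same property for $J_b$ on $H^p$. The case $n=1$ of the second theorem is due to Miihkinen, Nieminen, Saksman and Tylli \cite{MNST}.

\begin{theorem}[\cite{MPPW}]\label{T2}
Suppose that $1\le p<\infty$ and $b\in\BMOA$. Every closed infinite-dimensional subspace $M\subset H^p$ on which $J_b$ is bounded below has a subspace isomorphic to $\ell^p$. Consequently, $J_b\colon H^p\to H^p$ is $\ell^2$-singular if $p\ne2$.
\end{theorem}

The closest earlier argument is that of \cite{MNST}. There it is shown, for $n=1$, that $f\mapsto\chi_EJ_bf$ is compact for suitable subsets $E$ of the circle of almost full measure, and a gliding hump finishes the proof. The compactness is obtained from a localization of Carleson measures, a Riemann map, harmonic measure and interpolation. The proof in \cite{MPPW}, the only one we know for the ball, keeps the localization and runs the gliding hump inside area integrals, with separate estimates for $1\le p\le2$, $2<p\le3$ and $p>3$. Theorem \ref{T1} is proved there by a different localization argument.

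We keep the overall plan of \cite{M,MNST}, but use only that the boundary values of $J_bf_k$ tend to zero \emph{in measure} whenever $(f_k)$ is bounded and pointwise null in the ball. For $n=1$ this fact is a consequence of the compactness result just quoted. Our contribution is a direct proof in every dimension: apply Green's formula to
\[
\log\bigl(1+\varepsilon^2|f|^2+|J_bf|^2\bigr)
\]
and use dominated convergence. This replaces both localization arguments and all the area integral estimates.

Besides elementary facts about $H^p$ \cite{Rud}, we quote two background results, both also assumed in \cite{MPPW}.
\begin{itemize}
\item[(A)] If $b\in\BMOA$, then $b\in H^2$ and $J_b$ is bounded on $H^q$ for all $1\le q<\infty$ \cite{Pau}.
\item[(B)] A function $b\in\BMOA$ lies in $\VMOA$ if and only if
\[
\sup_{\zeta\in\Sn}\int_{B_\zeta(\delta)}|Rb(z)|^2(1-|z|^2)\,dv(z)=o(\delta^n)\qquad\text{as }\delta\to0,
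\]
where $B_\zeta(\delta)=\{z\in\Bn:|1-\langle z,\zeta\rangle|<\delta\}$ \cite[Chapter 5]{Zhu}.
\end{itemize}
Here $v$ is normalized volume measure on $\Bn$ and $\langle\cdot,\cdot\rangle$ is the Hermitian inner product. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constants that do not depend on the index $k$ or on the coefficients $\alpha_k$.

Section \ref{s2} proves the convergence in measure and recalls how it produces copies of $\ell^p$. Theorems \ref{T1} and \ref{T2} are deduced in Sections \ref{s3} and \ref{s4}, which are independent of each other.

\section{Preliminaries}\label{s2}

Define a measure on $\Bn$ by
\[
d\tau(z)=\frac2n\,|z|^{-2n}\log\frac1{|z|}\,dv(z).
\]
Part (i) of the first lemma is the Littlewood--Paley identity. All three parts come from the usual derivation of this identity and of the Hardy--Stein identities, cf.\ \cite[Chapter 4]{Zhu}.

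\begin{lemma}\label{green}
\textup{(i)} If $g\in H^2$, then $\displaystyle\int_{\Bn}|Rg|^2\,d\tau=\|g\|_2^2-|g(0)|^2$.

\textup{(ii)} If $g\in H^1$, then $\displaystyle\int_{\Bn}\frac{|Rg|^2}{1+|g|^2}\,d\tau\le2\|g\|_1$.

\textup{(iii)} If $G=(g_1,g_2)$ with $g_1,g_2\in H^1$, and $RG=(Rg_1,Rg_2)$, then
\[
\int_{\Sn}\log(1+|G|^2)\,d\sigma\le|G(0)|^2+\int_{\Bn}\frac{|RG|^2}{1+|G|^2}\,d\tau.
\]
\end{lemma}

\begin{proof}
For a holomorphic map $G\colon\Bn\to\C^m$ and a smooth real function $\Phi$ on $[0,\infty)$, put
\[
W=\Phi'(|G|^2)\,|RG|^2+\Phi''(|G|^2)\,|\langle RG,G\rangle|^2.
\]
For $\zeta\in\Sn$, the function $\lambda\mapsto\Phi(|G(\lambda\zeta)|^2)$ on the unit disk has Laplacian $4|\lambda|^{-2}W(\lambda\zeta)$. Apply Green's formula on $|\lambda|<r<1$ and average over $\zeta$ to get
\[
\int_{\Sn}\Phi(|G(r\zeta)|^2)\,d\sigma(\zeta)-\Phi(|G(0)|^2)
=4\int_{\Sn}\int_0^rW(t\zeta)\log\frac rt\,\frac{dt}t\,d\sigma(\zeta)
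=\int_{\Bn}W\,d\tau_r.
\]
Here $d\tau_r=\frac2n|z|^{-2n}\log^+(r/|z|)\,dv$ increases to $d\tau$ as $r\to1$.

Taking $\Phi(s)=s$ and letting $r\to1$ gives (i). For (ii), take $G=g$ and $\Phi(s)=\sqrt{1+s}$. The left side is at most $\|g\|_1$, and since $2+s\ge2\sqrt{1+s}$,
\[
W=\frac{2+|g|^2}{4(1+|g|^2)^{3/2}}\,|Rg|^2\ge\frac{|Rg|^2}{2(1+|g|^2)}.
\]
So (ii) follows by monotone convergence. For (iii), take $\Phi(s)=\log(1+s)$. Then $\Phi''<0$, so $W\le|RG|^2/(1+|G|^2)$. Now use $\Phi(|G(0)|^2)\le|G(0)|^2$ and Fatou's lemma.
\end{proof}

The next proposition is the main step in both theorems.

\begin{prop}\label{measure}
Let $b\in\BMOA$ and $1\le p<\infty$. If $(f_k)$ is bounded in $H^p$ and $f_k\to0$ pointwise in $\Bn$, then $J_bf_k\to0$ in measure on $\Sn$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$ and let $G=(\varepsilon f_k,J_bf_k)$. By \eqref{basic},
\[
\frac{|RG|^2}{1+|G|^2}\le\frac{|R(\varepsilon f_k)|^2}{1+|\varepsilon f_k|^2}+\frac{|f_k|^2}{1+\varepsilon^2|f_k|^2}\,|Rb|^2.
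\]
Hence parts (iii) and (ii) of Lemma \ref{green} give
\begin{equation}\label{key}
\int_{\Sn}\log(1+|J_bf_k|^2)\,d\sigma\le\varepsilon^2|f_k(0)|^2+2\varepsilon\|f_k\|_1+\int_{\Bn}\frac{|f_k|^2}{1+\varepsilon^2|f_k|^2}\,|Rb|^2\,d\tau.
\end{equation}
The last integrand tends to zero pointwise. It is at most $\varepsilon^{-2}|Rb|^2$, which is $\tau$-integrable by Lemma \ref{green}(i). By dominated convergence,
\[
\limsup_{k\to\infty}\int_{\Sn}\log(1+|J_bf_k|^2)\,d\sigma\le2\varepsilon\sup_k\|f_k\|_p.
\]
Let $\varepsilon\to0$ and apply Chebyshev's inequality.
\end{proof}

Call $(g_k)\subset L^p(\sigma)$ an \emph{$\ell^p$-sequence} if $\|\sum_k\alpha_kg_k\|_p\asymp\|\alpha\|_{\ell^p}$ for all finitely supported scalar sequences $\alpha$. Its closed span is then isomorphic to $\ell^p$, and its subsequences are again $\ell^p$-sequences. The following lemma is the classical disjointification argument of Kadec and Pe{\l}czy\'nski \cite{KP}, whose proof we include.

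\begin{lemma}\label{hump}
Let $1\le p<\infty$. If $0<c\le\|g_k\|_p\le C$ for all $k$ and $g_k\to0$ in measure, then some subsequence of $(g_k)$ is an $\ell^p$-sequence.
\end{lemma}

\begin{proof}
Put $\eta_j=2^{-j-3}c$. Choose a subsequence $(h_j)_{j\ge1}$ inductively so that the sets $A_j=\{|h_j|>\eta_j\}$ satisfy
\[
\|h_i\chi_{A_j}\|_p\le\eta_j\qquad\text{for }i<j.
\]
This is possible because $\sigma(\{|g_k|>\eta_j\})\to0$ as $k\to\infty$, while the finitely many functions $|h_i|^p$, $i<j$, are integrable. The sets $E_i=A_i\setminus\bigcup_{j>i}A_j$ are disjoint, and
\[
\|h_i-h_i\chi_{E_i}\|_p\le\|h_i\chi_{\Sn\setminus A_i}\|_p+\sum_{j>i}\|h_i\chi_{A_j}\|_p\le\sum_{j\ge i}\eta_j=2^{-i-2}c.
\]
By disjointness, the norm of $\sum_i\alpha_ih_i\chi_{E_i}$ lies between $\frac{3c}4\|\alpha\|_{\ell^p}$ and $C\|\alpha\|_{\ell^p}$. Its distance from $\sum_i\alpha_ih_i$ is at most $\sum_i2^{-i-2}c|\alpha_i|\le\frac c4\|\alpha\|_{\ell^p}$. Thus $(h_i)$ is an $\ell^p$-sequence.
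\end{proof}

\section{$\ell^p$-singularity of $J_b$}\label{s3}

As in \cite{LNST,M,MPPW}, we test the operator on kernels concentrating at a boundary point. The required lower bound is immediate in $H^2$, and H\"older's inequality transfers it to $H^p$.

\begin{prop}\label{test}
Let $b\in\BMOA\setminus\VMOA$ and $1\le p<\infty$. There are a point $\omega\in\Sn$ and functions $f_k$, holomorphic near $\overline{\Bn}$, such that $f_k\to0$ pointwise on $\overline{\Bn}\setminus\{\omega\}$ and $\|f_k\|_p\asymp\|J_bf_k\|_p\asymp1$.
\end{prop}

\begin{proof}
Since $d\tau\ge\frac1n(1-|z|^2)\,dv$, (B) provides $\zeta_k\in\Sn$ and $\delta_k\in(0,1)$ with $\delta_k\to0$ and
\[
\int_{B_{\zeta_k}(\delta_k)}|Rb|^2\,d\tau\gtrsim\delta_k^n.
\]
Passing to a subsequence, we may assume that $\zeta_k\to\omega\in\Sn$. Put
\[
a_k=(1-\delta_k)\zeta_k,\qquad u_k(z)=\Bigl(\frac{\delta_k}{1-\langle z,a_k\rangle}\Bigr)^{2n},\qquad f_k=\delta_k^{-n/p}u_k.
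\]
For $z\in\overline{\Bn}\setminus\{\omega\}$ we have $\langle z,a_k\rangle\to\langle z,\omega\rangle\ne1$, so $f_k(z)\to0$.

The invariant Poisson kernel $(1-|a|^2)^n|1-\langle\zeta,a\rangle|^{-2n}$ has integral one over $\Sn$, and $|u_k|\le1$. Therefore
\begin{equation}\label{norms}
\|u_k\|_q^q\le\|u_k\|_1=\delta_k^{2n}(1-|a_k|^2)^{-n}\le\delta_k^n,\qquad1\le q<\infty.
\end{equation}
On $B_{\zeta_k}(\delta_k)$ we have $|1-\langle z,a_k\rangle|\le2\delta_k$, that is, $|u_k|\ge4^{-n}$. By \eqref{basic} and Lemma \ref{green}(i),
\[
\|J_bu_k\|_2^2=\int_{\Bn}|u_k|^2|Rb|^2\,d\tau\gtrsim\delta_k^n.
\]
Define $q\in(\frac43,4]$ by $\frac1p+\frac2q=\frac32$. H\"older's inequality, (A) and \eqref{norms} yield
\[
\delta_k^{3n/2}\lesssim\|J_bu_k\|_2^3\le\|J_bu_k\|_p\,\|J_bu_k\|_q^2\lesssim\|J_bu_k\|_p\,\delta_k^{2n/q}.
\]
Thus $\|J_bu_k\|_p\gtrsim\delta_k^{n/p}$. Using (A) and \eqref{norms} again, we get $1\lesssim\|J_bf_k\|_p\lesssim\|f_k\|_p\le1$.
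\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Take $(f_k)$ from Proposition \ref{test}. Then $f_k\to0$ almost everywhere on $\Sn$, hence in measure, and $J_bf_k\to0$ in measure by Proposition \ref{measure}. After two applications of Lemma \ref{hump} we may assume that both $(f_k)$ and $(J_bf_k)$ are $\ell^p$-sequences:
\[
\Bigl\|J_b\sum_k\alpha_kf_k\Bigr\|_p\asymp\|\alpha\|_{\ell^p}\asymp\Bigl\|\sum_k\alpha_kf_k\Bigr\|_p.
\]
So the closed span of $(f_k)$ is a copy of $\ell^p$ on which $J_b$ is bounded below.
\end{proof}

\section{$\ell^2$-singularity of $J_b$}\label{s4}

It remains to find a normalized, pointwise null sequence inside the given subspace. As in \cite{MNST}, this is done by imposing finitely many linear conditions at a time.

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $(z_j)$ be dense in $\Bn$. Since $M$ is infinite-dimensional, there are $f_k\in M$ with $\|f_k\|_p=1$ and $f_k(z_1)=\dots=f_k(z_k)=0$. The sequence $(f_k)$ is locally uniformly bounded, hence equicontinuous at each point of $\Bn$. It tends to zero on a dense set, and therefore everywhere in $\Bn$.

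By Proposition \ref{measure}, $J_bf_k\to0$ in measure. Also $\|J_bf_k\|_p\asymp1$, because $J_b$ is bounded above and below on $M$. By Lemma \ref{hump} we may assume that $(J_bf_k)$ is an $\ell^p$-sequence, and then
\[
\Bigl\|\sum_k\alpha_kf_k\Bigr\|_p\asymp\Bigl\|\sum_k\alpha_kJ_bf_k\Bigr\|_p\asymp\|\alpha\|_{\ell^p}.
\]
The closed span of $(f_k)$ is the required subspace of $M$. If $p\ne2$, then $\ell^p$ is not isomorphic to a Hilbert space, so $M$ cannot be isomorphic to $\ell^2$.
\end{proof}

\begin{remark}
(1) As noted in \cite{MPPW}, Theorem \ref{T2} shows that $J_b$ is $\ell^q$-singular on $H^p$ for every $q\in[1,\infty)$ other than $p$, because $\ell^p$ does not embed in $\ell^q$.

(2) The symbol enters the right side of \eqref{key} only through the measure $|Rb|^2\,d\tau$, and only the finiteness of this measure was used. In the proof of Theorem \ref{T2}, the hypothesis $b\in\BMOA$ otherwise serves only to make $J_b$ bounded.
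\end{remark}

\end{document}
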